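# The Hall ray of the $k$-Lagrange spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peltomäki and Whiteland proved that for $k\ge2$ the set $\mathcal L_k$ of $k$-abelian critical exponents of Sturmian words is dense in $(\sqrt5/(2k-1),\infty)$. They asked whether it contains a half-line and where the largest one begins. We answer both questions, show that $\mathcal L_k$ has measure zero below this half-line, and compute the Hausdorff dimension of every initial segment. The main tool is a new interior theorem for sums of three continued-fraction Cantor sets whose dimensions add up to more than one.

## 1. Introduction

Two words are *$k$-abelian equivalent* if every word of length at most $k$ occurs equally often in both. Let $e_{k,\alpha}(n)$ be the largest number of consecutive, pairwise $k$-abelian equivalent factors of length $n$ in a Sturmian word of slope $\alpha\in(0,1)$. Put $\mathrm{Ac}_k(\alpha)=\limsup_n e_{k,\alpha}(n)/n$. The *$k$-Lagrange spectrum* $\mathcal L_k$ is the set of finite values of $\mathrm{Ac}_k$.

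### Known results

Fici et al. [F] showed that $\mathrm{Ac}_1(\alpha)$ is the Lagrange constant $\lambda(\alpha)$. By theorems of Hall and Freiman, the largest half-line in $\mathcal L_1$ is $[c_F,\infty)$, where $c_F=4.5278\ldots$ (see [CF]). Peltomäki and Whiteland [PW] proved that
$$\mathrm{Ac}_k(\alpha)=\Gamma_k(\alpha)\,\lambda(\alpha),\tag{1}$$
where $\Gamma_k(\alpha)$ is the length of the longest gap between $0,\alpha,\dots,(2k-2)\alpha$ in $\mathbb R/\mathbb Z$. They deduced that for $k\ge 2$ the set $\mathcal L_k$ is a dense subset of $(\sqrt5/(2k-1),\infty)$, and asked:

> Does $\mathcal L_k$ contain a half-line when $k>1$? If so, what is the largest such half-line? Is it $(c_F/(2k-1),\infty)$?

Their sequel [PW2] realizes all nonnegative exponents, but by words that need not be Sturmian. To my knowledge the questions above have remained open.

Write $\dim$ for Hausdorff dimension, and let $D(t)=\dim\{\alpha:\lambda(\alpha)\le t\}$. Moreira [Mo, Theorem 1] proved that $D$ is continuous, that $D(t)>0$ exactly when $t>3$, and that $\dim(\mathcal L_1\cap(0,t))=\min\{1,2D(t)\}$.

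### New results

**Theorem A.** *Let $t_*=\max\{t:D(t)=1/3\}$. Then $3<t_*<1+3/\sqrt2=3.1213\ldots$, and for every $k\ge2$:*

1. *$\mathcal L_k$ contains $\big(\frac{t_*}{2k-1},\infty\big)$;*
2. *$\mathcal L_k\cap\big(0,\frac{t_*}{2k-1}\big]$ has Lebesgue measure zero;*
3. *$\dim(\mathcal L_k\cap(0,y))=\min\{1,\,3D((2k-1)y)\}$ for every $y>0$.*

Thus the interior of $\mathcal L_k$ is exactly $(t_*/(2k-1),\infty)$, which is strictly larger than the half-line suggested in [PW]. We do not decide whether the endpoint belongs to $\mathcal L_k$.

A *block set* is a finite set $B$ of at least two words over the positive integers, all of the same even length. Let $K(B)=\{[0;b_1b_2\ldots]:b_j\in B\}$.

**Theorem B.** *Let $B_1,B_2,B_3$ be block sets with $\sum\dim K(B_i)>1$, and let $g_i$ be real Möbius maps with no pole in $[0,1]$. Then $\sum g_i(K(B_i))$ has nonempty interior.*

For two nonlinear Cantor sets with dimension sum above one, Moreira and Yoccoz [MY] obtain intervals generically, and Algom, Rodriguez Hertz and Wang [ARW] obtain positive measure for every pair. Theorem A requires intervals for specific sets, with no thickness assumption. Our argument uses all three summands.

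The renormalization viewpoint comes from [MY], and Section 4 is inspired by the exponential drift method of Benoist and Quint [BQ]. Besides (1) and results of [Mo], we use a projection theorem of Hochman and Shmerkin, the Besicovitch–Federer theorem, and standard facts on conformal Cantor sets [MU].

## 2. Forms

For a word $w=a_1\ldots a_n$, let $w^T$ be its reversal, and put
$$\phi_w(x)=[0;a_1,\dots,a_n+x],\qquad r_w=|\phi_w'(0)|=r_{w^T},\qquad h_\theta(x)=\frac{x}{1+\theta x}.$$
On $[0,1]$ we have $r_w/4\le|\phi_w'|\le r_w$ and $|(\log|\phi_w'|)'|\le2$. In particular $r_{vw}\asymp r_vr_w$. Induction on the length gives
$$h_\theta\circ\phi_w=\text{const}+\phi_{w^T}'(\theta)\,h_{\phi_{w^T}(\theta)}.\tag{2}$$

Let $B^*$ be the set of finite concatenations of blocks of $B$. The set $K(B)$ carries a Gibbs measure $\mu_B$ with $\mu_B(\phi_wE)\asymp r_w^{\dim K(B)}\mu_B(E)$ for $w\in B^*$. Reversing all blocks preserves the dimension. Deleting at most two blocks from $B^n$ changes it by $o(1)$ as $n\to\infty$.

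A *form* is a function on the unit cube of the type
$$F(x)=u+\sum_i c_ih_{\theta_i}(x_i),\qquad c_i\ne0,\quad\theta_i\in[0,1].$$
Distances between forms are measured in the parameters $(u,c_i,\theta_i)$. A family of forms is *bounded* if the $|c_i|$ stay away from $0$ and $\infty$. We always take bounded families to be closed and invariant under adding constants.

If a Möbius map $g$ has no pole in $[0,1]$ and $w$ has at least two digits, then the pole of $g\circ\phi_w$ lies below $-1$. Hence $g\circ\phi_w$ is a form.

For a tuple of words $W=(W_i)$, let $\phi_W=\prod\phi_{W_i}$ and $F_W=F\circ\phi_W$. By (2), $F_W$ is a form. The *box* of $W$ is the image of the unit cube under $\phi_W$.

Given block sets $B_i$, put $\mathbf B^*=\prod B_i^*$, $d=\sum\dim K(B_i)$ and $\mu=\prod\mu_{B_i}$. Let $\mathcal W(r)\subset\mathbf B^*$ consist of the tuples in which each $W_i$ is prefix-minimal in $B_i^*$ subject to $r_{W_i}\le r$. It has $\asymp r^{-d}$ elements, whose boxes have measure $\asymp r^d$.

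**Lemma 1 (tuning).** *Each block set $B$ has a number $\theta^*\in[0,1]$ with the following property. For every $\varepsilon>0$, all sufficiently small $\sigma>0$ and all $\theta\in[0,1]$, some $w\in B^*$ satisfies*
$$|\phi_{w^T}(\theta)-\theta^*|<\varepsilon,\qquad|\log(\phi'_{w^T}(\theta)/\sigma)|<\varepsilon.$$

*Proof.* For nonempty $w\in B^*$, let $\xi_w>1$ be the leading eigenvalue of the matrix of $\phi_w$ in $SL_2(\mathbb Z)$. It is a quadratic unit, and both $\phi_w$ and $\phi_{w^T}$ have multiplier $\xi_w^{-2}$.

Take distinct $b,b'\in B$. Their maps have no common fixed point: the attracting ones are distinct and positive, and the repelling ones are their Galois conjugates, which are negative. Diagonalizing the matrix of $b$, we find that the trace for $b^nb'$ is $A\xi_b^n+A'\xi_b^{-n}$, with $A>0$ and $AA'\ne1$.

If all $\xi_{b^nb'}$ lay in $\mathbb Q(\xi_b)$, the units $\xi_{b^nb'}/\xi_b^n$ would converge to $A$ and hence eventually equal $A$. This would force $A'=1/A$. So some $c\in B^*$ has $\log\xi_c/\log\xi_b\notin\mathbb Q$.

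Let $w=b^nc^m$ with $n,m\to\infty$. Then $\phi_{w^T}(\theta)$ tends uniformly to the attracting fixed point $\theta^*$ of $\phi_{c^T}$. By the chain rule,
$$\log\phi'_{w^T}(\theta)+2n\log\xi_b+2m\log\xi_c$$
converges uniformly to a continuous function of $\theta$. Finally, for any $n_0$, the gaps of $\{n\log\xi_b+m\log\xi_c:n,m\ge n_0\}$ tend to zero at infinity. ∎

We use Lemma 1 as follows. Fix a bounded family, a target $\sum c_ih_{\theta_i^*}$ and a precision. For all small $\sigma$, each $F$ in the family with the same signs as the target has a $W\in\mathbf B^*$ for which $\sigma^{-1}F_W$ approximates the target modulo constants.

Hochman and Shmerkin [HS, Theorem 1.4] prove the following. Let $\mu_i$ be fully supported Gibbs measures for strongly separated systems of increasing $C^{1+\varepsilon}$ contractions of an interval. Let $L_i$ be the set of negative logarithms of multipliers of compositions in the $i$-th system. If $\prod L_i$ is dense modulo the diagonal, then the image of $\prod\mu_i$ under $\sum c_ix_i$, with all $c_i\neq0$, has exact dimension $\min\{1,\sum\dim\mu_i\}$.

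For our systems, Lemma 1 with $\theta=\theta^*$ shows that the gaps of $L_i$ tend to zero at infinity, so the density hypothesis holds. Conjugating iterates of the systems by the $h_{\theta_i}$ preserves it. Hence **the image of $\mu$ under any form has exact dimension $\min\{1,d\}$.**

The next lemma makes this uniform, by a variant of the local entropy averages of [HS].

**Lemma 2 (pruning).** *Let $\mathcal F$ be a bounded family in two or three variables, and let $\delta>0$. As $\rho\to0$, one can delete a proportion $o(1)$ of $\mathcal W(\rho)$ so that, for every $F\in\mathcal F$, at most $\rho^{-\max(d-1,0)-\delta}$ of the remaining boxes meet $\{|F|\le\rho\}$.*

*Proof.* Let $\beta=\min\{1,d\}$ and fix a small $\varepsilon>0$. The forms $r^{-1}F_W$, with $F\in\mathcal F$, $r\le1$ and $W\in\mathcal W(r)$, lie in a bounded family. By exact dimensionality and compactness, there are finitely many forms $G_j$ and numbers $\sigma_j$, as small as we wish, such that:

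- each form of that family is within $\sigma_j$ of some $G_j$ modulo constants;
- $\mu\{|G_j-G_j(x)|\le\sigma_j^{1-\varepsilon}\}\le\sigma_j^{\beta-2\varepsilon}$ for all $x$ in a set $E_j$ with $\mu(E_j)>1-\varepsilon$.

By a finite covering, it suffices to treat the forms $F$ within $\min\sigma_j$ of one fixed $F^0$, modulo constants. For these, $r^{-1}F_W$ and $r^{-1}F^0_W$ differ by $O(\min\sigma_j)$ modulo constants.

Build a tree with root $(\emptyset,1)$. At a node $(W,r)$, choose the index $j$ belonging to $r^{-1}F^0_W$. The children are the pairs $(W',r\sigma_j)$ with $W'\in\mathcal W(r\sigma_j)$ extending $W$. Call a child good if its box meets $\phi_W(E_j)$. The bad children have conditional measure $O(\varepsilon)$. If $\rho\le r\sigma_j$, the good children meeting $\{|F|\le\rho\}$ have conditional measure $O(\sigma_j^{\beta-2\varepsilon})$.

Give good children the weight $\frac12\sigma_j^{-\beta+3\varepsilon}$ and bad children the weight $\frac12$. The weighted conditional measure of the children meeting $\{|F|\le\rho\}$ is then at most $1$. Stop each branch at its last node with $r\ge\rho$, and let $\Pi$ be the product of the weights along it. By induction,
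$$\sum\mu(\text{box of }W)\,\Pi(W)\le1,$$
where the sum is over the $W\in\mathcal W(\rho)$ whose boxes meet $\{|F|\le\rho\}$.

The logarithm of each weight is bounded and has conditional mean at least $(\beta-O(\varepsilon))\log(1/\sigma_j)$. Branches have length $O(\log(1/\rho))$. Chebyshev's inequality for martingales gives $\Pi\ge\rho^{-\beta+O(\varepsilon)}$ outside a set of measure $o(1)$. Delete that set, which does not depend on $F$. ∎

## 3. Rich forms

Fix block sets $B_1,B_2,B_3$ with $d>1$. A *line of forms* is a set $f+\mathbb R$. Call $F$ *rich* if the closure of $\{cF_W:c>0,\ W\in\mathbf B^*\}$ in the space of forms contains a line of forms.

**Proposition 3.** *Every line of forms meets the interior of the set of rich forms.*

Rich forms have two useful properties.

**(R1)** *A rich form vanishes somewhere on $[0,1]^3$.* Otherwise the constant terms of all the $cF_W$ would have the same sign.

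**(R2)** *If $F$ is rich and $V$ is any triple of words, then $F_{WV}$ is rich for some $W\in\mathbf B^*$.* Indeed, $G\mapsto G_V$ is continuous and maps lines of forms onto lines of forms, so Proposition 3 applies.

Iterating (R2) with $V$ a triple of blocks, and using (R1), shows that a rich form vanishes at a point of $\prod K(B_i)$. The function $\sum g_i(x_i)$ becomes a form after composition with a triple of blocks. Hence **Proposition 3 implies Theorem B.**

### A coding with controlled scales

Let $\mathcal F$ be a bounded neighbourhood of the given line of forms. Replace each $B_i$ by a high power and set aside one block $e_i$, keeping the dimension sum above $1$. In the rest of this section and in Section 4, $\mathcal W$ and the dimensions $d_i>0$ refer to the reduced block sets. Put
$$\gamma=d_1+d_2+d_3-1,\qquad\gamma'=\min\{\gamma,d_1,d_2,d_3\},\qquad\delta=\gamma\gamma'/800.$$

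Let $\rho$ be small and $\ell=\log(1/\rho)$. A *letter* is a triple $v\in\mathcal W(C_0\rho)$. A *padded letter* is a triple $(v_ie_i^{j_i})_i$ with $j_i\in\{1,j_0\}$. Choose $C_0$ and $j_0$, independent of $\rho$, so that appending $v_ie_i$ to any word $w$ multiplies $r_w$ by at least $2\rho$, while appending $v_ie_i^{j_0}$ multiplies it by at most $\rho/2$.

To a string of letters $a=a_1\ldots a_n$ we attach a concatenation $W(a)$ of padded letters, the vector $S(a)=(\log(\rho^{-n}r_{W_i(a)}))_i$, and a *counter* $\tilde S(a)\in\mathbb R^3$. The counter starts at $0$, and the rules are:

- Pad $a_n$ with $j_i=1$ if $\tilde S_i(a_1\ldots a_{n-1})\le0$, and with $j_i=j_0$ otherwise.
- The $n$-th increment of $\tilde S$ is that of $S$, computed as if only the last $\lceil\sqrt n\rceil$ padded letters were present, and rounded away from zero to multiples of $2^{-\lceil\sqrt n\rceil}$.

The two increments differ by $O(2^{-\sqrt n})$, and the padding rule keeps $\tilde S$ bounded. So $S$ is bounded independently of $\rho$. Writing $F_a=F_{W(a)}$, the forms $\rho^{-n}F_a$ with $F\in\mathcal F$ lie in a bounded family $\mathcal F'$ independent of $\rho$.

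Two strings of length $n$ are *compatible* if they have the same counter and the same last $\lceil\sqrt n\rceil$ padded letters. A common continuation of compatible strings is padded identically and preserves compatibility.

For small $\rho$ there is a set $\mathcal A$ of letters, with $|\mathcal A|\ge\rho^{-1-\gamma+\delta}$, such that every $G=u+\sum G_i(x_i)$ in $\mathcal F'$ satisfies:

**(P1)** At most $\rho^{-\gamma-\delta}$ letters of $\mathcal A$ have a box meeting $\{|G|\le\rho\}$.

**(P2)** For each straight line parallel to the plane $\sum y_i=0$, at most $\rho^{-\gamma-\delta+\gamma'}$ letters of $\mathcal A$ have a box whose image under $(G_1,G_2,G_3)$ comes within $\rho\ell$ of that line.

Property (P1) is Lemma 2. For (P2), normalize the direction $\mathbf v$ of the line to have sup norm $1$. Two of its coordinates satisfy $|\mathbf v_i|,|\mathbf v_j|\ge\frac12$. Apply Lemma 2, with $\delta/2$, to the bounded family of all forms $\mathbf v_jG_i-\mathbf v_iG_j+u$, for each pair $i,j$. This leaves $O(\ell\rho^{-\max(d_i+d_j-1,0)-\delta/2})$ choices for two of the words, and then $O(\ell)$ for the third. Since $\max(d_i+d_j-1,0)\le\gamma-\gamma'$, (P2) follows.

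Fix $\rho$, sufficiently small in terms of $\mathcal F$ and the block sets, and fix such an $\mathcal A$.

### Reduction to a smoothing lemma

Let $\psi=1/\cosh$, so that $|\psi'|,|\psi''|\le\psi\le1$. For $F\in\mathcal F$ and $w\in\mathcal A^N$ put
$$U(w)=\rho^{-N}F_w(0),\quad Z_N=\sum_w\psi(U(w)),\quad P(w)=\frac{\psi(U(w))}{Z_N},\quad\zeta_N=\frac{Z_N}{(|\mathcal A|\rho^{1+\delta})^N}.$$
Call $N$ *good* for $F$ if $\zeta_N\ge\max\{1,\zeta_{N-1}\}$.

**Lemma 4 (smoothing).** *There is $c>0$ with the following property. Let $\varepsilon>0$, and let $\mathcal J$ be a finite family of intervals of length at most $1$. Then there is $N_0$ such that, whenever $F\in\mathcal F$ and $N\ge N_0$ is good, there are disjoint sets $Q\subset\mathcal A^N$, of total $P$-measure at least $c$, satisfying:*

*(a) the strings $w\in Q$ are compatible, and their forms $\rho^{-N}F_w$ agree within $\varepsilon$ modulo constants;*

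*(b) $\#\{w\in Q:U(w)\in J\}\ge c\,|J|\,e^{-2\operatorname{dist}(0,J)}Z_NP(Q)$ for all $J\in\mathcal J$.*

It is essential that $c$ does not depend on $\mathcal J$ or $\varepsilon$.

*Proof of Proposition 3.* Given $j$, let $\mathcal J$ cover a fixed large interval by intervals of length $\rho^j$, and take $\varepsilon$ small. For $v\in\mathcal A^j$, the quantity $\rho^jU(wv)-U(w)$ is uniformly bounded. By (a), it is constant on each $Q$ up to $\rho^j$. So some $J\in\mathcal J$ has $|U(wv)|\le2$ whenever $w\in Q$ and $U(w)\in J$. Summing (b) over $Q$ and $v$ gives
$$\zeta_{N+j}\ge c'\rho^{-\delta j}\zeta_N\qquad\text{for good }N\ge N_0(j),$$
with $c'>0$ independent of $j$.

Fix $j$ with $c'\rho^{-\delta j}>1$. A maximizer of $\zeta$ on $[N,N+j]$ is then good and exceeds $N$. So one good $N\ge N_0$ produces infinitely many. In that case Lemma 4, with finer and longer families $\mathcal J$ and with $\varepsilon\to0$, shows by compactness that $F$ is rich.

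For $n\le N_0$ we always have $\zeta_n\le\rho^{-(1+\delta)N_0}$. If some $\zeta_N$ exceeds this bound, a maximizer on $[0,N]$ is good and exceeds $N_0$, so $F$ is rich. This condition on $F$ is open. It holds somewhere on the given line $f+\mathbb R$: integrating $Z_N$ for $F=f+u$ over a large fixed interval of values $u$ gives $\sup_u\zeta_N\gtrsim\rho^{-\delta N}$. ∎

## 4. Proof of the smoothing lemma

We compare four strings $ax,a'x,ax',a'x'$. Replacing $x$ by $x'$ will barely move $U$ on strings resembling $a$, but will translate $U$ by a small amount on strings resembling $a'$. A martingale argument then forces the conditional distribution of $U$ to be almost invariant under this translation.

We choose, in order, a large $\Lambda$, a large integer $L$ and a small $\eta>0$, and then let $N\to\infty$. Unsubscripted constants depend only on $\mathcal F$ and the block sets. Constants in $O_*$ may also depend on $\rho$ and $\mathcal J$. All estimates are uniform in $F$, and $H$ denotes Shannon entropy.

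Since $N$ is good,
$$H(P)\ge\log Z_N\ge(\gamma-2\delta)\ell N.\tag{3}$$
Also $\rho U(w)=U(w_1\ldots w_{N-1})+O(1)$, so
$$\sum_w\psi(\rho U(w))\le C|\mathcal A|Z_{N-1}\le C\rho^{-1-\delta}Z_N.$$
Thus $U$ has uniform exponential tails under $P$. Fix $R$, independent of $\mathcal J$ and $\varepsilon$, with $P(|U|>R)\le\gamma/200$. The variable $Y=\lfloor U/\eta\rfloor$ has entropy bounded independently of $N$.

### Step 1. A decreasing filtration

For $a\in\mathcal A^n$ write $\rho^{-n}F_a=\text{const}+\kappa(a)f_{z(a)}$, where $\kappa(a)\asymp1$ and
$$f_z=\sum\pm e^{s_i}h_{\theta_i}(x_i),\qquad s_3=0,\qquad z=(s_1,s_2,\theta_1,\theta_2,\theta_3)\in\mathbb R^2\times[0,1]^3.$$
The signs are those of $F$, since blocks have even length. Call $z$ the *shape*. By (2), appending a triple $W$ acts on shapes by a map $T_W$. In the sup norm, the distortion bounds give
$$\tfrac1{17}\big(\min_ir_{W_i}\big)|z-z'|\le|T_Wz-T_Wz'|\le5|z-z'|.\tag{4}$$

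Put $\eta_n=\eta\rho^{N-n}$. For each $n$ take a cubical grid of mesh $\eta_n$ in $\mathbb R^5$, translated uniformly at random, independently for different $n$. Choose a representative shape in each cube that contains a shape.

Define the rounded shape $\hat z(a)$ recursively. Start with the shape of $F$. At step $n$, apply $T_W$ for the $n$-th padded letter $W$, and pass to the representative in the $n$-th grid. By (4), $|\hat z(a)-z(a)|\le10\eta_n$.

Let $m=\lceil\sqrt N\rceil$ and $N_1=N-C_\rho m$, with $C_\rho$ a large integer. For strings of length $n\le N_1$, write $a\sim b$ if they have the same rounded shape, the same counter and the same first $\min(n,m)$ letters. We claim:
$$a\sim b\ \Longrightarrow\ a\text{ and }b\text{ have the same last }\min(n,2m)\text{ padded letters}.\tag{5}$$

Suppose not, and consider the last position where the padded letters differ. It exceeds $m$. In some coordinate, the words up to that position end in distinct words $e_ive_i^j$ and $e_iv'e_i^{j'}$. Neither is a suffix of the other, since $v$ and $v'$ contain no block $e_i$. So the reversed words $W_i(a)^T$ and $W_i(b)^T$ differ within their first $O_\rho(m)$ digits, and both continue for at least two more digits. The digits are bounded, so by (2) the values of $\theta_i$ differ by at least $e^{-O_\rho(m)}$. For large $C_\rho$ this contradicts $|z(a)-z(b)|\le20\rho^{C_\rho m}$, proving (5).

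Hence equivalent strings are compatible, and remain equivalent under a common continuation up to length $N_1$.

Moreover, $a\sim b$ implies $\kappa(a)/\kappa(b)=1+o(1)$. Indeed, $\kappa(a)=|\partial_3F(\phi_{W(a)}(0))|e^{S_3(a)}$, the first $m$ letters agree, and $S(a)-S(b)=O(\sum_{j>m}2^{-\sqrt j})$.

Let $\mathcal P_n$ be the partition of $\mathcal A^N$ with atoms $\{bx:b\sim a\}$, where $a\in\mathcal A^n$ and $x\in\mathcal A^{N-n}$. These partitions become coarser as $n$ increases. Put $L'=2L+1$. Counting atoms gives
$$H(\mathcal P_n)=H(P)\quad(n\le m),\qquad H(\mathcal P_n)=o(N)\quad(N_1-L'\le n\le N_1).\tag{6}$$

### Step 2. A random rectangle

Choose $n$ uniformly in $[0,N_1-L']$. Sample $ax$ from $P$, where $|a|=n$. Then sample two more strings, independently given these data and the grids:

- $ax'$, from $P$ conditioned on the prefix $a$ and the value $Y(ax)$;
- $a'x$, from $P$ conditioned on the atom $\mathcal P_{n+L}(ax)$.

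The second string does end in $x$, by (5) at time $n+L$. By the same statement, its counter increments at times $n+1,\dots,n+L$ agree with those of $ax$. So $a$ and $a'$ have the same counter and are compatible. They also share their first $\min(n,m)$ letters.

Write $z=z(a)$ and $z'=z(a')$. Since $S$ is bounded, $L$ consecutive padded letters contract by $\asymp\rho^L$. So (4) gives
$$|z-z'|\le C\rho^{-L}\eta_{n+L}=C\rho^{-2L}\eta_n.\tag{7}$$
Consequently, given either of $a,a'$, there are at most $C\rho^{-10L}$ possibilities for the class of the other.

By compatibility there are points $X,X'\in[0,1]^3$ with $F_{bx}(0)=F_b(X)$ and $F_{bx'}(0)=F_b(X')$ for all $b$ equivalent to $a$ or $a'$. For a shape $\tilde z$, put $\Delta(\tilde z)=\rho^{n-N}(f_{\tilde z}(X')-f_{\tilde z}(X))$. Then
$$U(bx')-U(bx)=\kappa(b)\Delta(z(b)).$$
The function $\Delta$ is $O(\rho^{n-N})$-Lipschitz on the relevant shapes. Also $\Delta(z)=O(\eta)$, because $Y(ax)=Y(ax')$. With $\tau=\kappa(a')(\Delta(z')-\Delta(z))$ we obtain
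$$U(bx')-U(bx)=\begin{cases}O(\eta),&b\sim a,\\ \tau+O(\eta),&b\sim a',\end{cases}\qquad|\tau|\le C\rho^{-2L}\eta.\tag{8}$$
Take $\eta$ so small that these differences are less than $1$ in absolute value.

Given $n$ and the grids, the strings $ax$, $a'x$ and $ax'$ each have law $P$. **The law of $a'x'$ is at most $C\rho^{-10L}P$.** To see this, let $P(a,Y)$ be the probability of having prefix $a$ and the value $Y(ax')$. By (8), a possible quadruple $(a,x,a',x')$ has probability
$$\frac{P(ax)\,P(a'x)\,P(ax')}{P(\mathcal P_{n+L}(ax))\,P(a,Y)}\le C\,P(a'x')\,\frac{P(ax')}{P(\mathcal P_n(ax'))}\,\frac{P(ax)}{P(a,Y)}.$$
Sum over $x$, then over $a$ in one class, and then over the possible classes.

### Step 3. The two shapes are often well separated

Let $E$ be the event $|z-z'|>\Lambda\eta_n$. Fix the grids. Given $n$, the conditional entropy of the class of $a'$ given $ax$ equals $H(\mathcal P_n)-H(\mathcal P_{n+L})$. By (3) and (6), its average over $n$ is at least $(\gamma-2\delta-o(1))\ell L$.

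Given $ax$, this class has at most $C\Lambda^5$ possible values off $E$, and at most $C\rho^{-10L}$ on $E$. Therefore
$$(\gamma-2\delta-o(1))\ell L\le\log(2C\Lambda^5)+\Pr(E)\,(10\ell L+\log C).$$
For $L$ large in terms of $\Lambda$, this gives $\Pr(E)\ge\gamma/20$.

### Step 4. The two continuations detect the separation

We show that, outside an event of probability $\gamma/100$,
$$|\tau|\ge C^{-1}\rho^4\rho^{n-N}|z-z'|.\tag{9}$$

Assume $z\ne z'$, and use the summands $y_i=\pm e^{s_i}h_{\theta_i}(x_i)$ of $f_z$ as coordinates. Since $\partial_\theta h_\theta=-h_\theta^2$ and $|z-z'|=o(1)$,
$$f_{z'}-f_z=|z-z'|\,(q(y)+o(1)),\qquad q(y)=\alpha_1y_1+\alpha_2y_2+\sum_{i=1}^3\beta_iy_i^2,$$
where the coefficient vector of $q$ has norm $\asymp1$.

Let $\Omega$ be the plane $\sum y_i=f_z(X)$. No nonzero polynomial of this type is constant on $\Omega$. Indeed, after eliminating $y_3$, the coefficient of $y_1y_2$ forces $\beta_3=0$, and then the other coefficients vanish too. This is where three variables are needed. By compactness, the affine map $\nabla(q|_\Omega)$ has sup norm $\asymp1$ on a disc of fixed radius containing all relevant points.

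The point $y(X')$ lies within $O(\eta_n)=o(1)$ of $\Omega$. Let $y'$ be its projection to $\Omega$. If (9) fails, then $|q(y')-q(y(X))|\le\rho^4$. There are two cases.

*Case 1: $|\nabla(q|_\Omega)(y')|\le\rho$.* The linear part of the gradient must then have norm $\asymp1$. So all such points lie within $O(\rho)$ of a straight line in $\Omega$. By (P2), the first letter of $x'$ lies in an exceptional set of at most $\rho^{-\gamma-\delta+\gamma'}$ letters, determined by $a,x,a'$.

*Case 2: $|\nabla(q|_\Omega)(y')|>\rho$.* Fix the first two letters of $x'$. The possible points $y'$ then lie in a set of diameter $O(\rho^2)$. If $y'$ and $y''$ both fall under this case, Taylor's formula gives $\nabla(q|_\Omega)(y')\cdot(y''-y')=O(\rho^4)$. So they all lie within $O(\rho^3)$ of a straight line in $\Omega$. Rescale by $\rho^{-2}$ and apply (P2) at time $n+2$. The third letter of $x'$ lies in an exceptional set of the same size, determined by $a,x,a'$ and the first two letters of $x'$.

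Let $H_j=H(w_j\mid w_1\ldots w_{j-1},Y)$ under $P$. By (3), the average over $n$ of $H_{n+i}$ is at least $(\gamma-2\delta-o(1))\ell$ for $i=1,3$. By (P1), the earlier letters and $Y$ leave at most $\rho^{-\gamma-\delta}$ choices for $w_j$.

Given $n$, $a$ and $Y$, the string $x'$ is independent of $x$, $a'$ and the grids. Conditioning on these therefore does not change the entropy of its letters. If $\pi$ is the probability of either one of the two exceptional events, it follows that
$$(\gamma-2\delta-o(1))\ell\le\log2+(\gamma+\delta-\gamma'\pi)\ell.$$
As $\rho$ is small, $\pi\le4\delta/\gamma'=\gamma/200$. This proves (9).

### Step 5. Almost invariance

First, $ax'$ and $a'x'$ lie in the same atom of $\mathcal P_{n+L'}$, except with probability $\gamma/100$. Indeed, by (4) and (7), their rounded shapes at time $n+2L$ differ by $O(\eta_{n+2L})$. Just before the next rounding they differ by $O(\rho\,\eta_{n+L'})$. Given $n$, the grid at time $n+L'$ is independent of the rectangle and of the earlier grids. So it separates them with probability $O(\rho)\le\gamma/100$.

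For $J\in\mathcal J$ with left endpoint $u_0$, choose a smooth nondecreasing $\chi$ that equals $0$ to the left of $J$ and $1$ to the right, with $\chi'\le2/|J|$. Our test functions are
$$\varphi_+(u)=\chi(u)e^{-2(u-u_0)},\qquad\varphi_-(u)=(1-\chi(u))e^{2(u-u_0)}.$$
They and their first two derivatives are $O_*(\psi)$. For each test function $\varphi$, let
$$M_n(ax)=\frac{\sum_{b\sim a}\varphi(U(bx))}{\sum_{b\sim a}\psi(U(bx))}=\mathbb E_P\Big[\frac{\varphi(U)}{\psi(U)}\,\Big|\,\mathcal P_n\Big](ax).$$

This is a bounded reverse martingale, so $\sum_n\mathbb E_P|M_n-M_{n+L'}|^2=O_*(L')$. By the bounds on the four laws in Step 2, with probability $1-o(1)$ we have $|M_n-M_{n+L'}|\le\eta$ at all four strings, for all test functions.

Define the measure
$$\nu=\frac{\sum_{b\sim a'}\delta_{U(bx)}}{\sum_{b\sim a'}\psi(U(bx))},$$
where $\delta_u$ denotes a point mass. Then $\nu(\psi)=1$. By Markov's inequality and the choice of $R$, we have $\nu([-R,R])\ge\frac12$ except with probability $\gamma/100$.

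With probability at least $\gamma/20-4\gamma/100=\gamma/100$, these three properties hold together with $E$ and (9). On this event $|\tau|\ge C^{-1}\rho^4\Lambda\eta$, and
$$M_n(a'x')-M_n(a'x)=M_n(ax')-M_n(ax)+O(\eta)=O_*(\eta)$$
by the first line of (8). By its second line, the left side also equals
$$\tau\big(\nu(\varphi')-\nu(\varphi)\nu(\psi')\big)+O_*(\eta+\tau^2).$$
Since $|\nu(\psi')|\le1$, we conclude that
$$|\nu(\varphi')|\le\nu(\varphi)+O_*(\Lambda^{-1}+\rho^{-2L}\eta).$$

Now $\varphi_\pm'=\mp2\varphi_\pm+O(\mathbf 1_J/|J|)$ and $\varphi_++\varphi_-\ge e^{-2|u-u_0|}$. Hence
$$\tfrac12e^{-2R-2|u_0|}\le\nu(\varphi_++\varphi_-)\le C\,\frac{\nu(J)}{|J|}+O_*(\Lambda^{-1}+\rho^{-2L}\eta).$$
Our order of choices makes the error less than half the left side. This is (b) for the atom $Q=\mathcal P_n(a'x)$, with a constant independent of $\mathcal J$ and $\varepsilon$.

The string $a'x$ has law $P$ given $n$ and the grids. So for some $n$ and some choice of grids, the atoms satisfying (b) have total measure at least $\gamma/100$. They satisfy (a) by Step 1 and (4), since $\eta_n=o(1)$. Lemma 4 is proved. ∎

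## 5. Reaching a rich form

To realize *every* point of the half-line, we use the freedom to choose the first partial quotients of the slope arbitrarily. Let $B_1,B_2,B_3$ again be any block sets with $d>1$, and let $K=K(B_1)\times K(B_2)$.

**Lemma 5.** *Let $f$ be a form in two variables. Let $g$ be a Möbius map with no pole in an open interval $I\subset(0,1)$, and suppose $f(K)\subset g(I)$. Then there are $W\in B_1^*\times B_2^*$ and a word $w$ with $\phi_w([0,1])\subset I$ such that $f_W(x_1,x_2)-g(\phi_w(x_3))$ is a rich form.*

*Proof.* We first amplify near-overlaps, in the spirit of [FHOR]. Let $f^*=\pm h_{\theta_1^*}\pm h_{\theta_2^*}$ have the signs of $f$. Call a finite set $A\subset\mathbb R$ *attainable* if, to any precision, there are $c>0$, $\xi\in\mathbb R$ and $W_u\in B_1^*\times B_2^*$ with
$$cf^*_{W_u}-\xi\approx f^*+u\qquad(u\in A).$$

Every set $\{0,\tau\}$ is attainable. Choose a form $\tilde f=c_1h_{\theta_1^*}+c_2h_{\theta_2^*}$ with the same signs, and points $x,x'\in K$ differing in both coordinates, such that $\tilde f(x)=\tilde f(x')$. Apply Lemma 1 after longer and longer prefixes of $x$ and $x'$. This gives $\sigma\to0$ and pairs $V,V'$, whose boxes shrink to $x,x'$, such that $\sigma^{-1}\tilde f_V$ and $\sigma^{-1}\tilde f_{V'}$ tend to $f^*$ modulo constants. Changing $c_1$ by $o(1)$ makes $\tilde f_{V'}(0)-\tilde f_V(0)=\sigma\tau$ exactly. By Lemma 1 again, the modified $\tilde f$ is a limit of forms $cf^*_W-\xi$.

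If $A$ is attainable, so is $A+\{0,\tau\}$. Given data for $A$ with factor $c$, first realize $\{0,\tau/c\}$ very precisely, and then append the $W_u$. Hence every finite set is attainable.

Next let $E=g^{-1}(f(K))$, a compact subset of $I$. We claim that there is $C$ with the following property.

**(∗)** For every $T$ there are arbitrarily small $r$ and points $\alpha\in E$ such that each $\beta\in E$ with $|\beta-\alpha|\le Tr$ lies in some $\phi_w([0,1])$ with $r/C\le r_w\le Cr$.

The irrational points are dense in $E$. If their partial quotients are uniformly bounded, the same bound holds on all of $E$, and any small $r$ works. Otherwise $E$ meets intervals $\phi_{vj}([0,1])$ with the last digit $j$ arbitrarily large. Take $\alpha$ there and $r=r_{vj}$. The intervals $\phi_{vi}([0,1])$, for $j/2\le i\le2j$, are adjacent and have lengths $\asymp r$. This proves (∗).

Fix a finite set $A\ni0$ and $\varepsilon>0$. By attainability and Lemma 1 there is $\sigma>0$ such that, for small $r$, every pair $V\in\mathcal W(r/\sigma)$ has extensions $W_u$ for which $r^{-1}f_{W_u}-\xi$ is within $\varepsilon$ of $f^*+u$. Here $\xi$ does not depend on $u\in A$.

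Apply (∗) with $T$ a large multiple of $1/\sigma$. Choose $V$ whose box contains a point of $K$ where $f=g(\alpha)$. A point of $K$ in the box of $W_0$ gives $\beta\in E$ with $|\beta-\alpha|\le Tr$. Take the word supplied by (∗), append the digits $1,1$, and call the result $w$. For small $r$ we have $\phi_w([0,1])\subset I$, and $g\circ\phi_w$ is a form.

The form $G=r^{-1}(f_{W_0}-g\circ\phi_w)$, including its constant term, lies in a compact set independent of $A$ and of small $\varepsilon$. Moreover, $r^{-1}(f_{W_u}-g\circ\phi_w)$ is within $2\varepsilon$ of $G+u$. Let $A$ become dense in $\mathbb R$ and let $\varepsilon\to0$. The closure of the positive multiples of the forms $f_W-g\circ\phi_w$ therefore contains a line of forms. Proposition 3 finishes the proof. ∎

## 6. Proof of Theorem A

For a two-sided sequence $\omega$ of positive integers, put
$$\lambda_n(\omega)=[\omega_n;\omega_{n+1},\dots]+[0;\omega_{n-1},\omega_{n-2},\dots],\qquad\mathsf m(\omega)=\sup_n\lambda_n(\omega).$$
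If $\alpha$ has bounded partial quotients, Perron's formula says that $\lambda(\alpha)$ is the maximum of $\lambda_0$ over the two-sided limits of shifts of its digit sequence. Let $\mathsf m(B)$ be the maximum of $\mathsf m$ over two-sided concatenations of blocks of $B$.

A *marking* of $B$ is a word $p$ with a distinguished position such that, for every
$$\omega=\dots b_{-2}b_{-1}\,p\,b_1b_2\dots\qquad(b_j\in B),$$
the value $\mathsf m(\omega)$ is attained at that position and is at least $\mathsf m(B)$. Then $\mathsf m(\omega)=f(x_1,x_2)$ for a form $f$, where $x_1=[0;b_1b_2\ldots]$ and $x_2=[0;b_{-1}^Tb_{-2}^T\ldots]$. We write $K=K(B)\times K(B^T)$.

**(G)** *Suppose the expansion of $\alpha$ is eventually a concatenation of blocks of $B$ and of infinitely many words $b_{-i}\ldots b_{-1}\,p\,b_1\ldots b_j$, with $i,j\to\infty$. Then $\lambda(\alpha)=f(x_1,x_2)$.*

Indeed, $\omega$ is a limit of shifts, and every limit of shifts is a shift of $\omega$ or a concatenation of blocks.

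The next lemma is a variant of the construction in [Mo, Lemma 3].

**Lemma 6.** *If $0<s<D(t)$, there is a marked block set $B$ with $\dim K(B)>s$ and $\max_Kf<t$.*

*Proof.* By [Mo, Lemma 2], there is a finite prefix-free set of words whose Cantor set has dimension greater than $s$ and whose two-sided concatenations satisfy $\mathsf m\le t'$, for some $t'<t$.

For some $s'>s$, the series $\sum r_w^{s'}$ over its finite concatenations diverges. Since $r_w$ decays exponentially with the length, the sums of $r_w^s$ over concatenations of a given length are unbounded. So the concatenations of one suitable length, taken in pairs, form a block set $B_0$ with $\dim K(B_0)>s$ and $\mathsf m(B_0)<t$.

Call the blocks with the leftmost and rightmost cylinders *extreme*. Let $B$ be $B_0^n$ with the $n$-th powers of the two extreme blocks removed. For large $n$ we have $\dim K(B)>s$. By monotonicity, a sequence attaining $\mathsf m(B_0)$ at some position must repeat an extreme block forever after the block containing that position. By compactness, $\mathsf m(B)+\varepsilon<\mathsf m(B_0)$ for some $\varepsilon>0$.

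Let $p$ be a long central piece, made of whole $B_0$-blocks, of such a maximizing sequence. Then $\mathsf m(B)+\varepsilon<\mathsf m(\omega)\le\mathsf m(B_0)$ for all $\omega$ as above. Far from $p$ we have $\lambda_j(\omega)<\mathsf m(B)+\varepsilon$. So $\mathsf m(\omega)$ is the maximum of finitely many continuous functions $\lambda_j(\omega)$, and it equals one of them on some cylinder. Enlarge $p$ so that it fixes this cylinder and contains this position. ∎

### Part 1: the half-line

Let $y>t_*/(2k-1)$. We first find a marked block set with
$$\dim K(B)>\tfrac13,\qquad y<f<(2k-1)y\ \text{ on }K.$$
If $y<\sqrt5$, use Lemma 6 with $t=(2k-1)y$ and the classical bound $\mathsf m\ge\sqrt5$.

If $y\ge\sqrt5$, take $B=\{1,2\}^2$, and let $p$ be the single digit $\max\{4,\lceil y\rceil\}$. All other positions have $\lambda_n<4$, and $y\le p<f<p+2\le3y$. The dimension bound follows from the computation at the end of this section.

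On $I=(0,\frac1{2k-1})$ we have $\Gamma_k(\alpha)=1-(2k-2)\alpha$. The Möbius map $g(\alpha)=y/(1-(2k-2)\alpha)$ sends $I$ onto $(y,(2k-1)y)$. Put $F=f(x_1,x_2)-g(x_3)$ and $(B_1,B_2,B_3)=(B,B^T,B)$. Lemma 5 gives a triple $W^0$ such that $F_{W^0}$ is rich and $\phi_{W^0_3}([0,1])\subset I$.

Fix $b\in B$. Given $W^n$, apply (R2) with
$$V^n=\big(b,\ b^T,\ (W_2^n)^T\,p\,W_1^n\big).$$
This yields $W^{n+1}=W^nX^nV^n$, with $X^n\in\mathbf B^*$, such that $F_{W^{n+1}}$ is rich.

The boxes shrink to a point $(x_1,x_2,\alpha)$. By (R1), $f(x_1,x_2)=g(\alpha)$. By (G), $\lambda(\alpha)=f(x_1,x_2)$. Hence (1) gives $\mathrm{Ac}_k(\alpha)=y$.

### Part 2, and the upper bound in Part 3

For irrational $\alpha$ we have $\Gamma_k(\alpha)=j\alpha+j'$ with integers $j\ne0$ and $j'$. There are $2k-1$ gaps, so $\Gamma_k(\alpha)>1/(2k-1)$. Thus $\mathrm{Ac}_k(\alpha)\le y$ implies $\lambda(\alpha)<(2k-1)y$.

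By taking countable unions, it suffices to prove the following for $t<t'$: *the set $\{\mathrm{Ac}_k(\alpha):\lambda(\alpha)\le t\}$ has dimension at most $3D(t')$, and is null if $D(t')\le\frac13$.*

Consider the graph whose edges are the words of length $n$ occurring in sequences with $\mathsf m\le t$. Each edge joins its prefix to its suffix of length $n-1$. For large $n$, every two-sided path has $\mathsf m\le t'$. If $\lambda(\alpha)\le t$, the digits of $\alpha$ eventually follow a path in one strongly connected component. Moreover, $\lambda(\alpha)=\lambda_0(\omega)$ for a two-sided path $\omega$ in that component.

Consider the sets of continued fractions read forwards, or backwards, from a vertex within the component. Since $r_w=r_{w^T}$, they all have the same Hausdorff and box dimension $s\le D(t')$. They are Ahlfors regular when $s>0$ (see [MU]). Our set is therefore covered by countably many sets $\Phi(X)$, where $X$ is a product of three such sets and
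$$\Phi(x)=(a_0+x_1+x_2)\,(j\phi_w(x_3)+j').$$
Taking $w$ long, we may assume that no partial derivative of $\Phi$ vanishes on the unit cube. The dimension bound follows, and so does nullity when $s<\frac13$.

Suppose $s=\frac13$, so that $X$ is Ahlfors $1$-regular. We use an exhaustion argument of the kind known for self-similar sets [E]. For each factor choose a vertex, with associated Cantor set $K_i$, and two distinct loops there of equal even length. The loops form a block set; let $\theta_i^*$ be given by Lemma 1.

The set $X^*=\prod h_{\theta_i^*}(K_i)$ has finite $\mathcal H^1$-measure. It is purely unrectifiable, because its coordinate projections are null. By the Besicovitch–Federer theorem [Ma, Theorem 18.1], almost all its projections to lines are null. So there are $c_i>0$ for which the compact set
$$Z=\Big\{\sum\pm c_iy_i:\ y\in X^*,\ \text{all choices of signs}\Big\}$$
is null. Given $\varepsilon>0$, choose a neighbourhood of $Z$ of measure less than $\varepsilon$.

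On a ball of small radius $r$ centred in $X$, the map $\Phi$ is affine up to $O(r^2)$. Inside the ball take a product of cylinders of size $\asymp r$ ending at the chosen vertices, and apply Lemma 1. We obtain $\sigma=\sigma(\varepsilon)$ such that every sufficiently small ball contains a compact piece $X'=\phi_W(\prod K_i)\subset X$ with
$$\mathcal H^1(X')\ge c\,\sigma r,\qquad|\Phi(X')|\le\varepsilon\sigma r,$$
where $c>0$ is independent of $\varepsilon$.

By Ahlfors regularity, any relatively open subset of $X$ contains finitely many disjoint such pieces covering a fixed proportion of its measure. Iterating, disjoint pieces cover $\mathcal H^1$-almost all of $X$. Hence $|\Phi(X)|\le\varepsilon\mathcal H^1(X)/c$, and $\Phi(X)$ is null.

### The lower bound in Part 3

Let $t=(2k-1)y$. Since $D(3)=0$, and by Part 1, we may assume $3<t\le t_*$. Given $0<s<D(t)$, take $B$ and $f$ from Lemma 6. The block sets $(B,B^T,B)$ have $3s<d\le1$.

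Choose $w$ such that $\phi_w([0,1])\subset I$ is very close to $1/(2k-1)$ and $1/(\Gamma_k\circ\phi_w)$ is a form. Then
$$\Phi(x)=f(x_1,x_2)\,\Gamma_k(\phi_w(x_3))<y\quad\text{on }K\times[0,1].$$
For $u$ in a compact subset of $(0,\infty)$, the forms $F^u=f-u/(\Gamma_k\circ\phi_w)$ lie in a bounded family, and $|F^u|\asymp|\Phi-u|$.

Construct random nested triples. Step $n$ has three parts:

- Append a uniformly random element of a set $\mathcal A\subset\mathcal W(\rho)$.
- If $n=2^j$, append to the third word the word $b_{-j}\ldots b_{-1}\,p\,b_1\ldots b_j$ determined by the first two.
- Append copies of a fixed block to each word until its size $r_{W_i}$ is comparable to the smallest of the three.

The common size after $n$ steps satisfies $r_n\ge(\rho/C)^ne^{-o(n)}$, and the forms $r_n^{-1}F^u_W$ lie in a bounded family. Neither $C$ nor this family depends on $\rho$. Let $\mathcal A$ be given by Lemma 2 for this family and a small $\delta>0$.

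By (G) and (1), the limit point $x$ has $\Phi(x)\in\mathcal L_k\cap(0,y)$. If $n$ is large and $|\Phi(x)-u|\le(\rho/(2C))^n$, then each of the first $n$ random choices is confined to at most $\rho^{-\delta}$ possibilities, given the earlier ones. This has probability at most $(C'\rho^{d-\delta})^n$, with $C'$ independent of $\rho$.

Apply the mass distribution principle, and let $\rho\to0$ and then $\delta\to0$. This gives $\dim(\mathcal L_k\cap(0,y))\ge d>3s$, as required.

### The bounds on $t_*$

Since $D(3)=0$, we have $t_*>3$. For the upper bound, let $K_0$ be the Cantor set generated by the words $(1)$ and $(2,2)$. Its convex hull is $[\sqrt2-1,\,1/\sqrt2]$. In a two-sided concatenation of these words, $\lambda_n<3$ at a digit $1$, while at a digit $2$,
$$\lambda_n\le2+\frac1{2+(\sqrt2-1)}+\frac1{\sqrt2}=1+\frac3{\sqrt2}.$$

For $h(x)=(2+x)^{-2/3}$ and $x\in[0,1]$,
$$\sum_{w\in\{(1),(2,2)\}}|\phi_w'(x)|^{1/3}\,\frac{h(\phi_w(x))}{h(x)}=\Big(\frac{2+x}{3+2x}\Big)^{2/3}+\Big(\frac{2+x}{12+5x}\Big)^{2/3}\ge\Big(\frac35\Big)^{2/3}+\Big(\frac16\Big)^{2/3}>1.01.$$
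By Bowen's formula, $\dim K_0>\frac13$. Hence $D(1+3/\sqrt2)>\frac13$, and $t_*<1+3/\sqrt2$. This completes the proof of Theorem A. ∎
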